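# Typical orbits of non-autonomous exponential maps: a proof from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Yao proved that, for every sequence of parameters in $[A,B]$ with $A>1/e$, almost every orbit under the maps $\lambda_ne^z$ accumulates only on the postsingular set and at $\infty$. We give a short, self-contained proof. The weight $(9+\operatorname{Re}\sqrt{z+1})/(\operatorname{Im}z)^2$ is contracted by the transfer operator of every map $te^z$ with $t>1/e$. One application of Koebe's distortion theorem and the Borel–Cantelli lemma then give the theorem. The proof needs no upper bound on the parameters and gives an exponential rate.

## 1. Introduction

For $t>0$ let $f_t(z)=te^z$. Given a sequence $\lambda=(\lambda_n)_{n\ge1}$ of positive numbers, put
$$F_n=f_{\lambda_n}\circ\cdots\circ f_{\lambda_1}.$$
Let $\omega_\lambda(z)$ be the set of accumulation points of $(F_n(z))_{n\ge1}$ in the Riemann sphere, and let
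$$\mathcal B_\lambda=\overline{\{f_{\lambda_n}\circ\cdots\circ f_{\lambda_m}(0):1\le m\le n\}}\cup\{0,\infty\}.$$
Our purpose is to give a simple proof of the following theorem.

**Theorem 1** (Huang–Yao [HY, Theorem 1.2]). *Let $1/e<A<B<\infty$ and $\lambda\in[A,B]^{\mathbb N}$. Then $\omega_\lambda(z)\subset\mathcal B_\lambda$ for Lebesgue almost every $z\in\mathbb C$.*

### Previous work

For the iterates of $e^z$, the theorem is due independently to Rees [R] and Lyubich [Ly]. Hemke [H] and Urbański–Zdunik [UZ1] extended it to classes of maps whose singular values escape quickly. Urbański and Zdunik [UZ2] treated almost every parameter sequence generated by an ergodic process in $[A,B]$, using random conformal measures.

To our knowledge, the only earlier proof for every sequence is that of [HY], which makes the method of Rees and Lyubich uniform in $\lambda$. It builds a set of good points of positive area from nested families of squares. This requires estimating the area lost at each generation and controlling distortion along the orbits of $0$. It then passes from positive to full measure by a density-point argument, using the Ahlfors islands theorem and the fact that the Julia set is the whole plane.

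### What is new

We replace both stages by one elementary inequality, Lemma 3 below. It yields an explicit estimate that is stronger than Theorem 1.

For $t\ge1/e$ define
$$\beta(t)=\max\{\tfrac12,(et)^{-1/4}\},\qquad \kappa(t)=\frac{9+\beta(t)}{10}.$$
The function $\kappa$ is non-increasing, $\kappa(1/e)=1$, and $\kappa(t)<1$ for $t>1/e$. The singular values of $F_n$ form the finite set
$$S_n=\{0\}\cup\{f_{\lambda_n}\circ\cdots\circ f_{\lambda_m}(0):2\le m\le n\}\subset\mathcal B_\lambda .$$
For $R\ge1$ put
$$E_n(R)=\{w\in\mathbb C:\ |w|\le R,\ \operatorname{dist}(w,S_n)\ge1/R\}.$$

**Theorem 2.** *Suppose $\lambda_n\ge1/e$ for all $n$, and put $\varepsilon_n=\kappa(\lambda_1)\cdots\kappa(\lambda_n)$. For every strip $\Sigma=\{a\le\operatorname{Im}z<a+2\pi\}$, every $n\ge1$ and every $R\ge1$,*
$$\operatorname{area}\{z\in\Sigma:F_n(z)\in E_n(R)\}\le7000\,R^5\varepsilon_n .$$

Sections 2 and 3 contain the complete proofs of Theorems 1 and 2. Section 4 records by-products that are not needed for them.

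Besides change of variables and the Borel–Cantelli lemma, the proofs use two classical facts.

* **Euler's identity.** For real $\theta\notin2\pi\mathbb Z$,
$$\sum_{k\in\mathbb Z}\frac1{(\theta+2\pi k)^2}=\frac1{4\sin^2(\theta/2)}.$$
* **Koebe's distortion theorem** [D, Chapter 2]. If $g$ is univalent on the disc $D(w,d)$ and $|w'-w|=d/2$, then $|g'(w)|\le\frac{27}{4}|g'(w')|\le7|g'(w')|$.

### The idea

Euler's identity shows that $f_t$ pushes the hyperbolic area $dx\,dy/y^2$ forward to $\cos^2(\frac12\arg w)$ times itself. This is a contraction, but it degenerates along the positive real axis. There, however, $f_t$ moves points to the right. So we multiply the hyperbolic area by a function that increases slowly to the right, and the contraction becomes uniform.

That $f_t$ expands the metric $|dz|/|\operatorname{Im}z|$ goes back to Misiurewicz's work [M] and is used in [UZ2, HY] to study Julia sets. Here we sum over all inverse branches instead of following one. The correcting factor is modelled on Foster–Lyapunov drift functions for Markov chains [MT]. The link between non-recurrence and convergence of Poincaré series is also well known; see, for example, [AL].

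## 2. The inequality

Define
$$v(z)=\operatorname{Re}\sqrt{z+1}=\sqrt{\frac{|z+1|+\operatorname{Re}z+1}{2}}\ \ge 0,
\qquad
h(z)=\frac{9+v(z)}{(\operatorname{Im}z)^2}\quad(z\notin\mathbb R).$$

**Lemma 3.** *For all $t\ge1/e$ and $w\in\mathbb C\setminus\mathbb R$,*
$$\sum_{f_t(z)=w}\frac{h(z)}{|f_t'(z)|^2}\le\kappa(t)\,h(w).$$

*Proof.* Write $\beta=\beta(t)\in[\frac12,1]$ and $w=re^{i\theta}$ with $0<|\theta|<\pi$. The preimages of $w$ are the non-real points
$$z_k=x+iy_k,\qquad x=\log(r/t),\quad y_k=\theta+2\pi k\quad(k\in\mathbb Z),$$
and $|f_t'(z_k)|=r$. Put $p_k=\sin^2\theta/y_k^2$. After multiplication by $(\operatorname{Im}w)^2=r^2\sin^2\theta$, the claim reads
$$\sum_kp_k\,\bigl(9+v(z_k)\bigr)\le\kappa(t)\,\bigl(9+v(w)\bigr).\tag{1}$$
By Euler's identity,
$$\sum_kp_k=\cos^2(\theta/2)=:c.\tag{2}$$

*A lower bound for $v(w)$.* We have $|w+1|\ge\operatorname{Re}\bigl(e^{-i\theta}(w+1)\bigr)=r+\cos\theta$. Hence $v(w)^2\ge\frac12(r+1)(1+\cos\theta)=c(r+1)$. As $c\le1$,
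$$v(w)\ge c\sqrt{r+1}\ge c.\tag{3}$$

*An upper bound for $v(z_k)$.* Put $X=\beta^2(r+1)$, so that $X\ge\frac14$. From $1/t\le e\beta^4$ and $1+\log s\le s$ we get
$$x+1\le\bigl(1+\log(\beta^2r)\bigr)+\bigl(1+\log\beta^2\bigr)\le X.$$
For real $y$, the function $s\mapsto\sqrt{s^2+y^2}+s$ is non-decreasing on $\mathbb R$. Using this, and then $X\ge\frac14$,
$$v(x+iy)^2\le\tfrac12\Bigl(\sqrt{X^2+y^2}+X\Bigr)\le X+\min\{y^2,|y|\}.$$
Since $2\sqrt X\ge1$, it follows that
$$v(z_k)\le\beta\sqrt{r+1}+\min\{y_k^2,|y_k|^{1/2}\}.\tag{4}$$

*Summation.* For $k\ne0$ we have $|y_k|\ge\pi(2|k|-1)$, so
$$\sum_{k\neq0}|y_k|^{-3/2}\le\frac{2}{\pi^{3/2}}\Bigl(1+\int_1^\infty\frac{ds}{(2s-1)^{3/2}}\Bigr)=\frac4{\pi^{3/2}}<1.$$
In (4), use the first entry of the minimum for $k=0$ and the second for $k\ne0$. With (2), (3) and $\sin^2\theta=4c(1-c)$, this gives
$$\sum_kp_k\,v(z_k)\le\beta c\sqrt{r+1}+2\sin^2\theta\le\beta v(w)+8(1-c).$$
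So the left side of (1) is at most $8+c+\beta v(w)$. Finally, $c\le\min\{1,v(w)\}$ by (3), and therefore
$$
\begin{aligned}
\bigl(9+v(w)\bigr)-\bigl(8+c+\beta v(w)\bigr)
&\ge(1-\beta)\bigl(1-c+v(w)\bigr)\\
&\ge(1-\beta)\max\{1,v(w)\}\\
&\ge\frac{1-\beta}{10}\bigl(9+v(w)\bigr).
\end{aligned}
$$
Since $\kappa(t)=1-(1-\beta)/10$, this proves (1). ∎

## 3. Proofs of the theorems

*Proof of Theorem 2.* The map $F_n$ has no critical points. Put
$$\rho_n(w)=\sum_{z\in\Sigma,\ F_n(z)=w}|F_n'(z)|^{-2}.$$
By change of variables, for every Borel set $E\subset\mathbb C$,
$$\operatorname{area}\bigl(\Sigma\cap F_n^{-1}(E)\bigr)=\int_E\rho_n .\tag{5}$$

*Step 1: away from the real axis.* For $w\notin\mathbb R$ we have $\rho_1(w)=|w|^{-2}\le h(w)/9\le\varepsilon_1h(w)$. For $n\ge2$, the chain rule gives
$$\rho_n(w)=\sum_{f_{\lambda_n}(\zeta)=w}\frac{\rho_{n-1}(\zeta)}{|f_{\lambda_n}'(\zeta)|^2}.$$
Preimages of non-real points are non-real, so Lemma 3 and induction give
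$$\rho_n\le\varepsilon_nh\quad\text{on }\mathbb C\setminus\mathbb R.\tag{6}$$

*Step 2: away from $S_n$.* Fix $w\in E_n(R)$. The disc $D=D(w,1/R)$ does not meet $S_n$. Choose the sign in $w'=w\pm i/(2R)$ so that $|\operatorname{Im}w'|\ge1/(2R)$. Since $v(w')\le|w'+1|^{1/2}\le2R$, we have $h(w')\le44R^3$.

For each $z\in\Sigma$ with $F_n(z)=w$, there is a univalent inverse branch $g_z$ of $F_n$ on $D$ with $g_z(w)=z$. It is obtained by taking $n$ successive logarithms. None of the functions whose logarithm is taken vanishes on $D$, because a zero would be a point of $S_n$.

The map $F_n$ is $2\pi i$-periodic, and two inverse branches on $D$ that agree at one point coincide. Hence the points $g_z(w')$ are distinct modulo $2\pi i$, and so $\sum_z|g_z'(w')|^2\le\rho_n(w')$. Koebe's theorem and (6) now give
$$\rho_n(w)=\sum_z|g_z'(w)|^2\le49\,\rho_n(w')\le49\cdot44\,R^3\varepsilon_n .$$
The set $E_n(R)$ has area at most $\pi R^2$, and $49\cdot44\,\pi<7000$. The theorem follows from (5). ∎

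*Proof of Theorem 1.* Since $\lambda_n\ge A>1/e$, we have $\varepsilon_n\le\kappa(A)^n$, so $\sum\varepsilon_n<\infty$. Apply Theorem 2 and the Borel–Cantelli lemma to each integer $R\ge1$ and to each of countably many strips covering $\mathbb C$. For almost every $z$ we obtain:
$$\text{for every integer }R\ge1,\quad F_n(z)\in E_n(R)\text{ for only finitely many }n.\tag{7}$$

Let $p\notin\mathcal B_\lambda$. The set $\mathcal B_\lambda$ is closed, and it contains $\infty$ and every $S_n$. So for some integer $R$, a fixed neighbourhood of $p$ lies in $E_n(R)$ for all $n$. Hence $p\notin\omega_\lambda(z)$ for every $z$ satisfying (7). ∎

## 4. By-products

### A rate, and weaker hypotheses

**Corollary 4.** *Suppose $\lambda_n\ge1/e$ for all $n$. No upper bound is assumed.*

1. *If $\sum\varepsilon_n<\infty$, then $\omega_\lambda(z)\subset\mathcal B_\lambda$ for almost every $z$.*
2. *If $\lambda_n\ge A>1/e$ for all $n$, put $q=\kappa(A)^{1/6}<1$. Then for almost every $z$ and all sufficiently large $n$,*
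$$|F_n(z)|>q^{-n}\qquad\text{or}\qquad\operatorname{dist}(F_n(z),S_n)<q^n.$$

*Proof.* The proof of Theorem 1 used only $\sum\varepsilon_n<\infty$, which gives part 1. For part 2, take $R=q^{-n}$ in Theorem 2. The bound is at most $7000\,q^n$, so Borel–Cantelli applies. ∎

Note that $1-\kappa(t)$ is comparable to $\min\{1,\log(et)\}$. Thus part 1 applies to some sequences that converge to $1/e$, such as $\lambda_n=1/e+n^{-p}$ with $0<p<1$.

Part 1 also covers the extension stated in [HY, Remark 1.4], where $\lambda_n\ge1/e$ and the orbits of $0$ escape uniformly in the starting time. Indeed, in that case there is an $N$ with $f_{\lambda_{k+N}}\circ\cdots\circ f_{\lambda_{k+1}}(0)\ge1$ for all $k\ge 0$. Since $f_{1/e}^N(0)<1$, there is an $A>1/e$ with $f_A^N(0)<1$. By monotonicity, every block of $N$ consecutive parameters contains one larger than $A$. Hence $\varepsilon_n\le\kappa(A)^{\lfloor n/N\rfloor}$.

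Huang and Yao ask whether Theorem 1 holds for bounded sequences with $\lambda_n\ge1/e$ and $\limsup\lambda_n>1/e$. For such sequences $\varepsilon_n\to0$. Theorem 2 therefore shows that the spherical distance from $F_n(z)$ to $S_n\cup\{\infty\}$ tends to $0$ in measure on every strip $\Sigma$. We do not claim almost everywhere convergence in that generality.

### The Julia set

Estimate (6) also gives a short proof of [HY, Theorem 1.1], which builds on [M, UZ2, Le]. That theorem is the case $\limsup\lambda_n>1/e$ of the following statement.

**Corollary 5.** *If $1/e\le\lambda_n\le M$ for all $n$ and $\sum\log(e\lambda_n)=\infty$, then $(F_n)$ is not normal on any disc. That is, the Julia set is $\mathbb C$.*

*Proof.* The hypothesis gives $\varepsilon_n\to0$. It also shows that real orbits tend to $\infty$ from any starting time, because $f_t(x)=e^{x+\log t}\ge x+\log(et)$. Suppose that $(F_n)$ is normal on a disc $U$.

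We first find $z\in U$ whose orbit $z_n=F_n(z)$ tends to $\infty$. This is immediate if some $F_n(U)$ meets $\mathbb R$. Otherwise each $F_n$ maps $U$ into the upper or the lower half-plane. At the centre $z$ of $U$, the Schwarz–Pick lemma then gives $|F_n'(z)|\le C|\operatorname{Im}z_n|$, with $C$ independent of $n$. Choose $\Sigma\ni z$ and keep a single term of $\rho_n(z_n)$ in (6):
$$C^{-2}\le\frac{(\operatorname{Im}z_n)^2}{|F_n'(z)|^2}\le\varepsilon_n\bigl(9+v(z_n)\bigr).$$
Thus $v(z_n)\to\infty$, and so $z_n\to\infty$.

We finish with a version of the Eremenko–Lyubich argument [EL]. By normality, $F_n\to\infty$ uniformly on a small disc centred at $z$. Since $|F_{n+1}|\le Me^{\operatorname{Re}F_n}$, we have $\operatorname{Re}F_n>0$ on this disc for large $n$. The Schwarz–Pick lemma gives $|F_n'(z)|\le C'|z_n|$ for these $n$. But $F_n'(z)=z_1\cdots z_n$, so $|z_1\cdots z_{n-1}|\le C'$. This is impossible, because the $z_j$ are non-zero and tend to $\infty$. ∎
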